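\documentclass[10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{convention}[thm]{Convention}
\newtheorem{question}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\mc}{\mathcal}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rk}{\operatorname{rk}}
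\newcommand{\con}{\mathrm{con}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bK}{{\bf K}}

\title{Koszulity of the Steinberg monoids of $\kk[t]$ and $\kk[t,t^{-1}]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The common basis complex $\CB(R^n)$ consists of those collections of summands of $R^n$ which are spanned by subsets of one basis. We prove Rognes' connectivity conjecture for $R=\kk[t]$ and $R=\kk[t,t^{-1}]$, over every field $\kk$ and in every rank: $\CB(R^n)$ is a wedge of $(2n-3)$-spheres. Its homology is induced from that of $\CB(\kk^n)$, and the Steinberg monoid of $R$ is Koszul. The same holds for skew polynomial and skew Laurent rings over division rings. We deduce that the fundamental theorem of algebraic K-theory for a field holds at each stage of the stable rank filtration.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
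\tableofcontents

\section{Introduction}\label{SEC:Introduction}

This paper is about the common basis complex $\CB(R^n)$ of a ring $R$. Its vertices are the proper non-zero free summands of $R^n$ with free quotient. Vertices $W_0,\dots,W_r$ span a simplex if there is a basis $v_1,\dots,v_n$ of $R^n$ and there are subsets $I_j\subset\{1,\dots,n\}$ with
\[
W_j=\bigoplus_{i\in I_j}v_iR\quad\text{ for } j=0,\dots,r.
\]
Rognes \cite{R} introduced this complex to describe the layers of his rank filtration $F_1\bK(R)\to F_2\bK(R)\to\cdots$ of the K-theory spectrum. His \emph{connectivity conjecture} predicts that $\CB(R^n)$ is a wedge of $(2n-3)$-spheres when $R$ is a local ring or a Euclidean domain.

The example to keep in mind is $n=2$. Here $\CB(R^2)$ is a graph, in which two rank one summands are joined if they are complementary. For a field $\kk$ it is the complete graph on $\mathbb P^1(\kk)$, and for $\Z$ it is the Farey graph. For $\kk[t]$ it is a tree of copies of the complete graph on $\mathbb P^1(\kk)$, glued at vertices. There is one copy for each \emph{form} of $\kk[t]^2$, by which we mean the $\kk$-span of a basis. We will see that forms account for all of the homology in every rank, and that they continue to do so after $t$ is inverted.

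Miller, Patzt and Wilson \cite{MPW} proved Rognes' conjecture for fields, after Galatius, Kupers and Randal-Williams \cite{GKRW} had proved the predicted connectivity of the layers for infinite fields. The conjecture is closely related to Koszulity of the Steinberg monoid $\St(R)=\{\St(R^n)\}_{n\geq 0}$, which Miller, Nagpal and Patzt \cite{MNP} established for fields. For Euclidean domains, the generators of Ash and Rudolph \cite{AR} give the first step of a Koszul resolution. For $\Z$, the next two steps are given by the presentation of Bykovski\u\i\ \cite{By} and the syzygies of \cite{BMPSW}. The recent preprint \cite{CE} gives counterexamples to the conjecture, so the problem is now to decide for which rings it holds. We settle it for the polynomial and Laurent polynomial rings, with no hypothesis on the field.

The proofs do not use commutativity. Let $\kk$ be a division ring, $\sigma$ an automorphism of $\kk$, and $\delta$ a $\sigma$-derivation. We consider the rings
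\begin{equation}\label{EQN:rings}
R=\kk[t;\sigma,\delta]\quad\text{(the polynomial case)}\qquad\text{and}\qquad R=\kk[t,t^{-1};\sigma]\quad\text{(the Laurent case)}.
\end{equation}
Besides $\kk[t]$ and $\kk[t,t^{-1}]$, these include the ring of additive polynomials over a perfect field and the ring of differential operators $\mathbb C(x)[\partial]$. Let $G_n\subset \GL_n(R)$ be the subgroup $\GL_n(\kk)$ in the polynomial case, and the subgroup generated by $\GL_n(\kk)$ and $t\cdot id$ in the Laurent case. Our main result determines the homotopy type of the common basis complex and the action of $\GL_n(R)$ on its homology.

\begin{thm}\label{THM:CB}
Let $R$ be one of the rings \eqref{EQN:rings}, and let $n\geq 2$. Extension of scalars induces an isomorphism of $\GL_n(R)$-modules
\[
\Ind_{G_n}^{\GL_n(R)}\widetilde H_\bullet(\CB(\kk^n);\Z)\stackrel\cong\longrightarrow \widetilde H_\bullet(\CB(R^n);\Z),
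\]
and $\CB(R^n)$ is homotopy equivalent to a wedge of $(2n-3)$-spheres.
\end{thm}

\begin{thm}\label{THM:Koszul}
For the rings \eqref{EQN:rings}, the Steinberg monoid $\St(R)$ is Koszul over $\Z$.
\end{thm}

In Section \ref{SEC:revisited}, we express both statements in terms of the Lee--Szczarba resolution of the Steinberg module, whose generators are finite sets of lines. In Section \ref{SEC:main}, we show that the sets of lines contained in a form already give a resolution. In the polynomial case, this says that $\St(R^n)$ is induced from $\St(\kk^n)$. For $\kk[t]$, that fact is implicit in Quillen's description of the unstable part of the Bruhat--Tits building \cite{Gr}, combined with the fundamental domains of Serre \cite{Se} and Soul\'e \cite{So}. We prove it directly by division with remainder. In the Laurent case remainders are not unique, and distinct forms can share a basis of lines. Here we glue the resolutions of the polynomial case over a contractible complex of lattices.

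Quillen's fundamental theorem \cite{Q1} gives $\bK(\kk[t])\simeq \bK(\kk)$ and $\bK(\kk[t,t^{-1}])\simeq \bK(\kk)\vee\Sigma \bK(\kk)$. Theorem \ref{THM:CB} shows that these equivalences hold rank by rank.

\begin{cor}\label{COR:rank}
For every field $\kk$ and every $n\geq 1$, there are equivalences of spectra
\[
F_n\bK(\kk[t])\simeq F_n\bK(\kk)\qquad\text{and}\qquad F_n\bK(\kk[t,t^{-1}])\simeq F_n\bK(\kk)\vee\Sigma F_n\bK(\kk).
\]
\end{cor}

Section \ref{SEC:related} concerns two related rings. We show that the induction formula of Theorem \ref{THM:CB} has no direct extension to $\kk[t,t^{-1},(1-t)^{-1}]$, and we point out the step of our proof which fails for $\Z$. The conjecture for $\Z$ is not decided here.

\section{Steinberg modules and common bases revisited}\label{SEC:revisited}

This section collects the general facts that we need. For commutative rings they are essentially contained in \cite{LS, MNP, MPW, BPW}. We include short proofs, since we need the statements without commutativity and naturally in the ring.

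\subsection{Steinberg modules}

\begin{convention}\label{CONVENTIONS}
Throughout, $R$ is a domain whose left ideals and right ideals are all principal, and $K$ is its division ring of fractions. Unless stated otherwise, a module is a free right module of finite rank, and $M$ denotes a module of rank $n$. Finitely generated torsion-free $R$-modules are free, so the summands of $M$ correspond bijectively to the subspaces of $M\otimes_RK$.

A \emph{line} is a summand of rank one. A \emph{frame} is a set of lines whose direct sum is $M$. For a finite set $S$ of lines, $\langle S\rangle$ is the smallest summand containing them, and $S$ is \emph{spanning} if $\langle S\rangle=M$. Thus, a spanning set is only required to span $M\otimes_RK$. All homology is taken with integer coefficients.
\end{convention}

\begin{defn}\label{DEF:Sh}
The sharbly complex $\Sh(M)$ is generated in degree $d$ by symbols $[\ell_1,\dots,\ell_d]$, where the $\ell_i$ are distinct lines forming a spanning set. The symbols are alternating in their entries, and
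\[
\partial[\ell_1,\dots,\ell_d]=\sum_{i=1}^d(-1)^{i-1}[\ell_1,\dots,\widehat{\ell_i},\dots,\ell_d],
\]
where non-spanning symbols are set to zero. Up to sign, a basis of $\Sh(M)$ is given by the spanning sets. In particular, $\Sh(0)=\Z$. Concatenation of symbols defines associative and graded commutative products
\begin{equation}\label{EQN:product}
\Sh(A)\otimes \Sh(B)\to \Sh(A\oplus B).
\end{equation}
The Steinberg module is $\St(M):=H_n(\Sh(M))$. The Steinberg monoid $\St(R)$ is the collection of all $\St(M)$ with the products induced by \eqref{EQN:product}.
\end{defn}

The complex $\Sh(M)$ depends only on the vector space $M\otimes_R K$. The ring $R$ enters by specifying the direct sum decompositions along which one may multiply.

We use two classical facts.
\begin{enumerate}
\item[(S1)] The homology of $\Sh(M)$ is concentrated in degree $n$.
\item[(S2)] Let $V$ be a vector space over a division ring, and fix a complete flag in $V$. The frames which split this flag form a basis of $\St(V)$.
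\end{enumerate}
Indeed, for $n\geq 2$, the complex $\Sh(M)$ is a shift of the chain complex of the simplex on all lines, relative to the subcomplex of non-spanning sets. The map $S\mapsto\langle S\rangle$ is a homotopy equivalence from that subcomplex to the Tits building, and it takes the boundary of a frame to its apartment; cf. \cite{LS}. Thus (S1) and (S2) are the Solomon--Tits theorem \cite[Theorem 4.73]{AB}.

For a line $\ell\subset M$, define the residue $r_\ell:\St(M)\to \St(M/\ell)$ by
\[
r_\ell[\ell,\ell_2,\dots,\ell_n]=[\bar\ell_2,\dots,\bar\ell_n],
\]
and by zero on symbols not containing $\ell$. Here $\bar\ell_i$ is the line containing the image of $\ell_i$. This is well defined: the image of $\partial[\ell,\ell_1,\dots,\ell_n]$ is $-\partial[\bar\ell_1,\dots,\bar\ell_n]$ if the $\bar\ell_i$ are distinct, and is zero otherwise. The first part of the following lemma is due to Reeder \cite{Re}.

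\begin{lem}\label{LEM:Reeder}
Let $V$ be a vector space over a division ring.
\begin{enumerate}
\item\label{ITM:Reeder} For any flag $V=V^0\supseteq V^1\supseteq\dots\supseteq V^{r+1}=0$, the product is an isomorphism
\[
\bigoplus_{(W_0,\dots,W_r)}\St(W_0)\otimes\dots\otimes \St(W_r)\stackrel\cong\longrightarrow \St(V),
\]
where the sum is over all splittings of the flag, i.e. all tuples with $V^j=W_j\oplus V^{j+1}$.
\item\label{ITM:residue} For any hyperplane $H\subset V$, the residues give an isomorphism $\St(V)\cong\bigoplus_{\ell\not\subset H}\St(V/\ell)$.
\end{enumerate}
\end{lem}
\begin{proof}
Refine the flag to a complete flag. A frame splitting the complete flag is the same as a splitting $(W_0,\dots,W_r)$ together with frames splitting the induced complete flags of the $W_j$. So \eqref{ITM:Reeder} follows from (S2). In particular, $\St(V)=\bigoplus_{\ell\not\subset H}[\ell]\cdot \St(H)$. The map $r_\ell$ takes the summand indexed by $\ell$ isomorphically to $\St(V/\ell)$ and vanishes on the others, which gives \eqref{ITM:residue}.
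\end{proof}

\subsection{The common basis complex}

\begin{defn}\label{DEF:Q}
Let $S$ be a spanning set in $M\neq 0$. A decomposition $M=A_1\oplus\dots\oplus A_c$ into non-zero summands is \emph{adapted} to $S$ if each line of $S$ lies in some $A_i$. The projections of an adapted decomposition act by $0$ or $1$ on each line of $S$, so the projections of any two adapted decompositions commute. Hence there is a unique finest adapted decomposition. We call its summands the \emph{components} of $S$, and we call $S$ \emph{indecomposable} if it has only one component.

Removing a line from $S$, so that it stays spanning, can only refine this decomposition. Thus the sets with at least $c$ components span a subcomplex of $\Sh(M)$. We denote by $\bQ(M)$ the quotient of $\Sh(M)$ by the subcomplex for $c=2$. It has a basis of indecomposable sets. The associated graded complex of the filtration by $c$ is
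\begin{equation}\label{EQN:gr}
\operatorname{gr}\Sh(M)\cong\bigoplus_{\{A_1,\dots,A_c\}}\bQ(A_1)\otimes\dots\otimes \bQ(A_c),
\end{equation}
where the sum is over all unordered decompositions of $M$ into non-zero summands.
\end{defn}

The complex $\bQ(M)$ computes the homology of the common basis complex. The first half of the proof below, which compares $\CB(M)$ with a poset of partial decompositions, is a result of Br\"uck, Piterman and Welker \cite{BPW}.

\begin{prop}\label{PROP:CB=Q}
Let $n\geq 2$, and let $\Dec(M)$ be the simplicial complex of those finite sets of lines which are non-spanning or have at least two components. Then $\CB(M)$ is homotopy equivalent to $\Dec(M)$, and also to a complex of dimension at most $2n-3$. There are isomorphisms
\[
\widetilde H_i(\CB(M))\cong H_{i+2}(\bQ(M)),
\]
natural under isomorphisms of modules and under extension of scalars from a division ring contained in $R$.
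\end{prop}
\begin{proof}
A partial decomposition is a non-empty set of non-zero summands, called blocks, whose sum is direct and is a summand of $M$. Let $\PD(M)$ be the poset of partial decompositions other than $\{M\}$, where $\pi\leq\pi'$ if each block of $\pi$ lies in a block of $\pi'$. The function $\pi\mapsto\sum_{A\in\pi}(2\rk A-1)$ is strictly increasing with values between $1$ and $2n-2$. So $\PD(M)$ has dimension at most $2n-3$.

For a frame $f$, let $\CB_f\subset \CB(M)$ and $\PD_f\subset \PD(M)$ be the parts involving only sums of lines of $f$. The $\CB_f$ cover $\CB(M)$ by definition. Every chain in $\PD(M)$ lies in some $\PD_f$, as one sees by extending bases of the blocks along the chain.

Given frames $f_0,\dots,f_r$, let $\mc L$ be the set of summands which are sums of lines of $f_i$ for every $i$. It is a sublattice of the Boolean lattice of subsets of $f_0$. If $\mc L=\{0,M\}$, then $\bigcap \CB_{f_i}$ and $\bigcap \PD_{f_i}$ are both empty. Otherwise $\bigcap \CB_{f_i}$ is a simplex, and the atoms of $\mc L$ form an element $\alpha\in\bigcap \PD_{f_i}$. For $\pi$ in this intersection, let $\alpha(\pi)$ be the set of atoms contained in a block of $\pi$. This map is order preserving and satisfies $\pi\geq\alpha(\pi)\leq\alpha$, so the intersection is contractible. By the nerve lemma, $\CB(M)$ and $\PD(M)$ are homotopy equivalent to the same nerve.

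Next, send a simplex $S$ of $\Dec(M)$ to the set of its components in $\langle S\rangle$. This is an order preserving map to $\PD(M)$. The preimage of $\PD(M)_{\leq\pi}$ consists of all non-empty finite sets of lines which each lie in a block of $\pi$, and so it is contractible. Quillen's fiber lemma \cite[Proposition 1.6]{Q2} gives $\Dec(M)\simeq \PD(M)$.

Finally, $\bQ(M)$ is the chain complex of the simplex on all lines relative to $\Dec(M)$, graded by the number of vertices. Hence $H_{i+2}(\bQ(M))\cong \widetilde H_i(\Dec(M))$. The two covers and all of the maps above are compatible with isomorphisms and with extension of scalars, which gives naturality.
\end{proof}

\subsection{Koszul duality}

\begin{defn}\label{DEF:bar}
For $M\neq 0$, the bar complex of the Steinberg monoid is given in degree $p$ by
\begin{equation}\label{EQN:bar}
\bigoplus_{M=A_1\oplus\dots\oplus A_p}\St(A_1)\otimes\dots\otimes \St(A_p),
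\end{equation}
where the sum is over ordered decompositions into non-zero summands. Its differential is the alternating sum of the products of adjacent factors. We denote its homology by $\Tor_p(M)$. This vanishes for $p>n$. The monoid $\St(R)$ is called \emph{Koszul} if $\Tor_p(M)=0$ whenever $p<\rk M$.
\end{defn}

\begin{ex}\label{EX:field}
The Steinberg monoid of a division ring is Koszul; cf. \cite{MNP, MPW}. Indeed, by Lemma \ref{LEM:Reeder}\eqref{ITM:Reeder}, multiplication identifies \eqref{EQN:bar} with a sum of copies of $\St(M)$, one for each flag of $p-1$ proper non-zero subspaces. The differential omits one subspace at a time. So the bar complex is the augmented chain complex of the Tits building, shifted by $2$, with constant coefficients $\St(M)$. Its homology is concentrated in degree $p=n$.
\end{ex}

\begin{prop}\label{PROP:Koszul-criterion}
The monoid $\St(R)$ is Koszul if and only if $H_d(\bQ(M))=0$ for all $M\neq 0$ and all $d<2\rk M-1$.
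\end{prop}
\begin{proof}
Let $\bB(M)$ be the total complex obtained by replacing $\St$ with $\Sh$ in \eqref{EQN:bar}. By (S1) and (S2), we have $H_{n+p}(\bB(M))\cong \Tor_p(M)$. A basis element of $\bB(M)$ is a spanning set together with an ordered partition of its set of components. Filtering by the number of components gives
\[
\operatorname{gr}\bB(M)\cong\bigoplus_{\{A_1,\dots,A_c\}}\bQ(A_1)\otimes\dots\otimes \bQ(A_c)\otimes P_c.
\]
Here $P_c$ is spanned by the ordered partitions of a set with $c$ elements, graded by the number of blocks, and its differential merges adjacent blocks. It is a shift of the augmented chain complex of the barycentric subdivision of $\partial\Delta^{c-1}$, so its homology is $\Z$ in degree $c$.

Assume the stated vanishing for $\bQ$ in ranks less than $n$. Then the subcomplex of $\bB(M)$ with $c\geq 2$ has no homology below degree $\sum_i(2\rk A_i-1)+c=2n$. The quotient by this subcomplex is $\bQ(M)$, shifted up by $1$. The long exact sequence gives
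\[
\Tor_p(M)\cong H_{n+p-1}(\bQ(M))\quad\text{ for }p<n.
\]
Both implications now follow by induction on $n$.
\end{proof}

\section{Polynomial and Laurent polynomial rings}\label{SEC:main}

We now let $R$ be one of the rings \eqref{EQN:rings}. These rings are left and right Euclidean, so Convention \ref{CONVENTIONS} applies. The Euclidean function $\nu$ is the degree in the polynomial case, and the difference between the highest and lowest exponents in the Laurent case. We set $\nu(0)=-\infty$. The units are the elements of $\kk^\times$ in the polynomial case, and the elements $t^ea$ with $e\in\Z$ and $a\in\kk^\times$ in the Laurent case.

\subsection{Forms and constant sets}

\begin{defn}\label{DEF:form}
A \emph{form} of $M$ is the right $\kk$-span $V$ of an $R$-basis of $M$. Every $\kk$-basis of $V$ is then an $R$-basis of $M$. We say that a line of $M$ lies in $V$ if it has a generator in $V$. Such lines correspond bijectively to the lines of the $\kk$-vector space $V$, and this makes $\Sh(V)$ a subcomplex of $\Sh(M)$.

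If $u\in R$ is a unit, then $Vu$ is again a form, and the same lines lie in $V$ and in $Vu$. We write $[V]$ for the class of $V$ under multiplication by units. The group $\GL_n(R)$ acts transitively on the classes of forms of $R^n$, and the stabilizer of $[\kk^n]$ is the group $G_n$ from the introduction.

A spanning set is called \emph{constant} if all of its lines lie in one form. The constant sets span a subcomplex
\[
\Sh^{\con}(M):=\sum_V\Sh(V)\subset \Sh(M).
\]
\end{defn}

We first determine all the forms in which a given constant set lies.

\begin{prop}\label{PROP:forms}
Let $S$ be a spanning set lying in a form $V$. Let $V=V_1\oplus\dots\oplus V_c$ be its decomposition into components over $\kk$.
\begin{enumerate}
\item\label{ITM:components} The components of $S$ in $M$ are $V_1R,\dots,V_cR$.
\item\label{ITM:poly-forms} In the polynomial case, $S$ lies in no form other than $V$.
\item\label{ITM:Laurent-forms} In the Laurent case, the forms in which $S$ lies are exactly the $V_1t^{e_1}\oplus\dots\oplus V_ct^{e_c}$ with $e_1,\dots,e_c\in\Z$.
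\end{enumerate}
\end{prop}
\begin{proof}
Choose a generator $v_\ell\in V$ for each $\ell\in S$. These vectors span $V$.

For \eqref{ITM:components}, let $M=A\oplus B$ be adapted to $S$. Let $V_A$ and $V_B$ be the $\kk$-spans of those $v_\ell$ which lie in $A$ and in $B$, respectively. Then $V=V_A\oplus V_B$, and therefore $A=V_AR$ and $B=V_BR$. Conversely, an adapted decomposition of $V$ extends to one of $M$.

Now suppose that $S$ also lies in a form $V'$. Two generators of a line differ by a unit. In the polynomial case, this gives $v_\ell\in V'$ for all $\ell$, which proves \eqref{ITM:poly-forms}.

In the Laurent case, it gives integers $e_\ell$ with $v'_\ell:=v_\ell t^{e_\ell}\in V'$. Choose $S_0\subset S$ so that the $v_b$ with $b\in S_0$ are a basis of $V$. Then the $v'_b$ are a basis of $V'$. If $v_\ell=\sum_b v_ba_b$ with $a_b\in\kk$, then
\[
v'_\ell=\sum_{b\in S_0}v'_b\cdot t^{-e_b}a_bt^{e_\ell}.
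\]
These coefficients must lie in $\kk$, so $e_\ell=e_b$ whenever $a_b\neq 0$. Grouping the $v_b$ by the value of $e_b$ therefore gives a decomposition of $V$ adapted to $S$. It follows that $e_\ell$ is constant on each component, so $V'$ is one of the forms listed in \eqref{ITM:Laurent-forms}. It is clear that $S$ lies in each of those forms.
\end{proof}

\subsection{The comparison theorem}

By Proposition \ref{PROP:forms}\eqref{ITM:components}, each $\bQ(V)$ is a subcomplex of $\bQ(M)$, and it depends only on $[V]$. We show that these subcomplexes carry all of the homology, with no relations between them.

\begin{thm}\label{THM:comparison}
For every $M\neq 0$, the map $\bigoplus_{[V]}\bQ(V)\to \bQ(M)$ is a quasi-isomorphism.
\end{thm}

The proof occupies the rest of this subsection. We will deduce the theorem from the fact that the constant sets resolve the Steinberg module. We state this separately for the two cases, since the second claim depends on the first.

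\begin{claim}\label{CLM:poly}
In the polynomial case, the map $\bigoplus_V\St(V)\to \St(M)$ is an isomorphism, where $V$ runs over all forms of $M$. The inclusion $\Sh^{\con}(M)\to \Sh(M)$ is a quasi-isomorphism.
\end{claim}

\begin{claim}\label{CLM:Laurent}
In the Laurent case, the inclusion $\Sh^{\con}(M)\to \Sh(M)$ is a quasi-isomorphism.
\end{claim}

\begin{proof}[Proof of Theorem \ref{THM:comparison}, assuming Claims \ref{CLM:poly} and \ref{CLM:Laurent}]
Let $\bQ^{\con}(M)\subset \bQ(M)$ be spanned by the indecomposable constant sets. By Proposition \ref{PROP:forms}, such a set lies in exactly one class of forms. Hence $\bQ^{\con}(M)=\bigoplus_{[V]}\bQ(V)$, and we must show that $\bQ^{\con}(M)\to \bQ(M)$ is a quasi-isomorphism. We use induction on $n$. For $n=1$ the two complexes are equal.

Let $S$ be a spanning set with components $A_1,\dots,A_c$. Then $S$ is constant if and only if its part in each $A_i$ is constant. One direction is Proposition \ref{PROP:forms}\eqref{ITM:components}, and the other holds because a direct sum of forms is a form. So the isomorphism \eqref{EQN:gr} restricts to
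\[
\operatorname{gr}\Sh^{\con}(M)\cong\bigoplus_{\{A_1,\dots,A_c\}}\bQ^{\con}(A_1)\otimes\dots\otimes \bQ^{\con}(A_c).
\]
All of these complexes are free over $\Z$ and bounded below. By induction, the inclusion into \eqref{EQN:gr} is thus a quasi-isomorphism on every summand with $c\geq 2$. The filtration is finite, so $\Sh^{\con}(M)\to \Sh(M)$ restricts to a quasi-isomorphism between the subcomplexes with $c\geq 2$. By the two claims, it is also a quasi-isomorphism on the whole complexes. The five lemma shows that the map of quotients $\bQ^{\con}(M)\to \bQ(M)$ is a quasi-isomorphism.
\end{proof}

We turn to the claims. For the first one, we measure a line by the size of one of its coordinates, as in the work of Maazen \cite{Ma} and of Church and Putman \cite{CP}.

\begin{proof}[Proof of Claim \ref{CLM:poly}]
By Proposition \ref{PROP:forms}\eqref{ITM:poly-forms}, we have $\Sh^{\con}(M)=\bigoplus_V\Sh(V)$. In view of (S1), the second statement follows from the first. We prove the first by induction on $n$, the case $n=0$ being trivial.

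Fix a non-zero linear map $\phi:M\to R$. For a line $\ell=vR$, put $\deg\ell:=\deg\phi(v)$. Lemma \ref{LEM:Reeder}\eqref{ITM:residue}, applied over $K$ to the kernel of $\phi$, gives
\begin{equation}\label{EQN:res-M}
\St(M)\cong\bigoplus_{\deg\ell\geq 0}\St(M/\ell).
\end{equation}
For a form $V$, let $d(V)\geq 0$ be the largest value of $\deg\phi$ on $V$. The polynomials of degree at most $d$, modulo those of smaller degree, are a one-dimensional right $\kk$-vector space. So $V^-:=\{v\in V:\deg\phi(v)<d(V)\}$ is a hyperplane in $V$. The same lemma, applied over $\kk$ to $V^-$, gives
\begin{equation}\label{EQN:res-V}
\St(V)\cong\bigoplus_{\substack{\ell\text{ in }V\\ \deg\ell=d(V)}}\St(V/\ell).
\end{equation}
Here we write $V/\ell$ for the image of $V$ in $M/\ell$, which is a form of $M/\ell$.

Filter $\bigoplus_V\St(V)$ by the condition $d(V)\leq d$, and filter the right side of \eqref{EQN:res-M} by the condition $\deg\ell\leq d$. Both filtrations are exhaustive and start at $d=0$. The residue $r_\ell$ vanishes on the image of $\St(V)$ unless $\ell$ lies in $V$, and in that case it agrees with the residue computed in $V$. So our map preserves the filtrations. By \eqref{EQN:res-V}, its $d$th graded piece is the direct sum, over all lines $\ell$ of degree $d$, of the maps
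\begin{equation}\label{EQN:graded-piece}
\bigoplus_{\substack{V:\ \ell\text{ in }V\\ d(V)=d}}\St(V/\ell)\longrightarrow \St(M/\ell).
\end{equation}

Fix such a line $\ell=vR$, and let $M_{<d}:=\{w\in M:\deg\phi(w)<d\}$. For each $w\in M$, there is a unique $q\in R$ with $\deg(\phi(w)-\phi(v)q)<d$. In other words, the projection
\begin{equation}\label{EQN:unique-lift}
M_{<d}\longrightarrow M/\ell
\end{equation}
is an isomorphism of right $\kk$-vector spaces. A form $V$ occurring in \eqref{EQN:graded-piece} equals $v\kk\oplus V^-$ with $V^-\subset M_{<d}$, so it is determined by $V/\ell$. Conversely, let $\bar V$ be any form of $M/\ell$, and let $V^-$ be its preimage under \eqref{EQN:unique-lift}. Then $v\kk\oplus V^-$ is a form of $M$ which occurs in \eqref{EQN:graded-piece} and has image $\bar V$.

Thus the sum in \eqref{EQN:graded-piece} runs exactly once over every form of $M/\ell$. By induction \eqref{EQN:graded-piece} is an isomorphism, and the claim follows.
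\end{proof}

\begin{proof}[Proof of Claim \ref{CLM:Laurent}]
Let $\mc O:=\kk[t;\sigma]\subset R$, and note that $t\mc O=\mc Ot$. A \emph{lattice} is a finitely generated $\mc O$-submodule $\Lambda\subset M$ with $\Lambda R=M$. It is free of rank $n$ over $\mc O$. Since $\mc O$ and $R$ have the same division ring of fractions, we may identify $\Sh(\Lambda)=\Sh(M)$. The forms of the $\mc O$-module $\Lambda$ are precisely the forms $V$ of $M$ with $V\mc O=\Lambda$.

Let $X$ be the simplicial complex whose vertices are the lattices and whose simplices are the chains
\begin{equation}\label{EQN:simplex}
\tau=(\Lambda_0\supsetneq\Lambda_1\supsetneq\dots\supsetneq\Lambda_r)\quad\text{ with }\quad\Lambda_r\supseteq\Lambda_0t.
\end{equation}
This is the extended Bruhat--Tits building at $t=0$. For a lattice $\Lambda$ and a simplex $\tau$, define subcomplexes of $\Sh^{\con}(M)$ by
\[
\Sh^\Lambda:=\bigoplus_{V\mc O=\Lambda}\Sh(V)\qquad\text{and}\qquad \Sh^\tau:=\Sh^{\Lambda_0}\cap\dots\cap \Sh^{\Lambda_r}.
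\]
The first sum is direct by Proposition \ref{PROP:forms}\eqref{ITM:poly-forms}, applied to $\mc O$. The simplicial boundary of $X$ makes $\bigoplus_\tau \Sh^\tau$ into a first quadrant double complex. With the augmentations as vertical maps, we obtain a commutative square of total complexes
\begin{equation}\label{EQN:square}
\begin{array}{ccc}
\bigoplus_\tau \Sh^\tau & \longrightarrow & \bigoplus_\tau \Sh(M)\\[1mm]
\downarrow & & \downarrow\\[1mm]
\Sh^{\con}(M) & \longrightarrow & \Sh(M).
\end{array}
\end{equation}
It suffices to show that the two vertical maps and the top map are quasi-isomorphisms.

\smallskip
\emph{The vertical maps.} Let $Y$ be a non-empty set of lattices which is closed under sums and under right multiplication by $t$ and $t^{-1}$. We show that the full subcomplex of $X$ on $Y$ is contractible, by the standard contraction of the building; cf. \cite{Gr}. Fix $L\in Y$, and let $f_j(\Lambda):=\Lambda+Lt^j$ for $j\in\Z$. For a simplex \eqref{EQN:simplex} and $0\leq i\leq r$, we have
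\[
f_j(\Lambda_0)\supseteq\dots\supseteq f_j(\Lambda_i)\supseteq f_{j+1}(\Lambda_i)\supseteq\dots\supseteq f_{j+1}(\Lambda_r)\supseteq f_j(\Lambda_0)t.
\]
So the $f_j$ are simplicial maps, and these chains define a prism homotopy from $f_j$ to $f_{j+1}$. On any finite subcomplex, $f_j$ is the inclusion for $j\gg0$ and is constant for $j\ll0$. This proves contractibility.

In particular $X$ is contractible, so the right vertical map of \eqref{EQN:square} is a quasi-isomorphism. For a constant set $S$, let $X_S$ be the full subcomplex on those $\Lambda$ for which $S$ belongs to $\Sh^\Lambda$. By Proposition \ref{PROP:forms}\eqref{ITM:Laurent-forms}, its vertices are the lattices
\begin{equation}\label{EQN:X_S}
V_1t^{e_1}\mc O\oplus\dots\oplus V_ct^{e_c}\mc O\quad\text{ with }\quad e_1,\dots,e_c\in\Z,
\end{equation}
where the $V_i$ are the components of $S$ in any one form in which it lies. This set of lattices is closed under sums and under $t^{\pm1}$, so $X_S$ is contractible. In sharbly degree $d$, the complex $\bigoplus_\tau \Sh^\tau$ is the direct sum of the chain complexes of the $X_S$, over all constant sets with $d$ elements. Hence the left vertical map is a quasi-isomorphism too.

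\smallskip
\emph{The top map.} We show that $\Sh^\tau\to \Sh(M)$ is a quasi-isomorphism for each simplex \eqref{EQN:simplex}. Let $V$ be a form of $\Lambda_0$. Then $\Lambda_0=V\oplus\Lambda_0t$, so $\Lambda_j=V^j\oplus\Lambda_0t$ for $V^j:=V\cap\Lambda_j$. Putting $V^{r+1}:=0$, we obtain a flag $V=V^0\supseteq\dots\supseteq V^{r+1}=0$.

Let $S$ be a spanning set in $V$, with components $V_1,\dots,V_c$. It belongs to $\Sh^{\Lambda_j}$ if and only if $\Lambda_j$ is one of the lattices \eqref{EQN:X_S}. Since $\Lambda_0\supseteq\Lambda_j\supseteq\Lambda_0t$, the exponents can only be $0$ and $1$. So the condition says that $V^j$ is a sum of components of $S$.

This holds for all $j$ if and only if there is a splitting $(W_0,\dots,W_r)$ of the flag such that each line of $S$ lies in some $W_j$. The splitting is then unique, because $W_j$ must be the sum of the components which lie in $V^j$ and not in $V^{j+1}$. We conclude that
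\[
\Sh^\tau\cong\bigoplus_{V\mc O=\Lambda_0}\ \bigoplus_{(W_0,\dots,W_r)}\Sh(W_0)\otimes\dots\otimes \Sh(W_r).
\]
By (S1) and (S2), the homology of this complex is concentrated in degree $n$. The map from it to $\St(M)$ is the composite
\[
\bigoplus_{V\mc O=\Lambda_0}\ \bigoplus_{(W_0,\dots,W_r)}\St(W_0)\otimes\dots\otimes \St(W_r)\longrightarrow\bigoplus_{V\mc O=\Lambda_0}\St(V)\longrightarrow \St(\Lambda_0)=\St(M).
\]
The first arrow is an isomorphism by Lemma \ref{LEM:Reeder}\eqref{ITM:Reeder}. The second is an isomorphism by Claim \ref{CLM:poly} for the ring $\mc O$. This proves the claim, and with it Theorem \ref{THM:comparison}.
\end{proof}

\subsection{Connectivity and the rank filtration}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{THM:Koszul}]
By Example \ref{EX:field} and Proposition \ref{PROP:Koszul-criterion}, we have $H_d(\bQ(V))=0$ for $d<2n-1$ whenever $V$ is a $\kk$-vector space of dimension $n\geq 1$. Theorem \ref{THM:comparison} gives the same vanishing for $\bQ(M)$. Now apply Proposition \ref{PROP:Koszul-criterion} to $R$.
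\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:CB}]
The set of classes of forms of $R^n$ is $\GL_n(R)/G_n$. So the induction formula follows from Theorem \ref{THM:comparison} and Proposition \ref{PROP:CB=Q}. The vanishing just proved shows that $\widetilde H_i(\CB(R^n))=0$ for $i<2n-3$. By the dimension bound in Proposition \ref{PROP:CB=Q}, the reduced homology is free and concentrated in degree $2n-3$.

For $n=2$, it follows that $\CB(R^2)$ is a connected graph. For $n\geq 3$, the theorems of Hurewicz and Whitehead reduce us to showing that $\Dec(R^n)$ is simply connected. Any $n-1$ lines span a simplex of $\Dec(R^n)$, which settles the case $n\geq 4$.

Let $n=3$. Fix a non-zero linear map $\phi:R^3\to R$, and define the height of a line $vR$ to be $\nu(\phi(v))$. Consider an edge loop which does not lie in $\ker\phi$. Let $\ell$ be a vertex of largest height on the loop, with neighbors $a$ and $b$. Since $\CB(R^3/\ell)$ is connected, it contains an edge path $\bar a=\bar c_0,\dots,\bar c_r=\bar b$. By division with remainder, a generator of $\bar c_i$ lifts to a generator of a line $c_i$ of smaller height than $\ell$. The sets $\{\ell,c_i,c_{i+1}\}$ are frames, and the sets $\{\ell,a,c_0\}$ and $\{\ell,c_r,b\}$ are non-spanning. All of them are simplices of $\Dec(R^3)$, so we may replace the segment $a,\ell,b$ by $a,c_0,\dots,c_r,b$. This removes one vertex of largest height and introduces only lower ones. After finitely many steps the loop lies in $\ker\phi$, where its vertices span a simplex.
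\end{proof}

For the corollary, we recall from \cite{R} that the K-theory spectrum of free $R$-modules has a natural filtration with $F_0\bK(R)\simeq *$ and with layers
\begin{equation}\label{EQN:layers}
F_n\bK(R)/F_{n-1}\bK(R)\simeq\big(\Sigma^\infty\Sigma \CB(R^n)\big)_{h\GL_n(R)}.
\end{equation}
Here $\Sigma\CB(R^n)$ is the unreduced suspension, pointed at one pole, so that $\Sigma \CB(R^1)=S^0$. The filtration is obtained by bounding the ranks of the modules in the iterated $S_\bullet$-construction.

\begin{proof}[Proof of Corollary \ref{COR:rank}]
Let $T$ be the trivial group for $R=\kk[t]$, and let $T=t^{\Z}$ for $R=\kk[t,t^{-1}]$. Then $G_n=T\times \GL_n(\kk)$. Multiplication by an element of $T$ is a natural automorphism of the identity functor on $R$-modules. So it acts on every diagram in the iterated $S_\bullet$-construction. Together with extension of scalars, this gives a map of filtered spectra
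\begin{equation}\label{EQN:assembly}
BT_+\wedge F_\bullet \bK(\kk)\longrightarrow F_\bullet \bK(R).
\end{equation}
Under \eqref{EQN:layers}, the map on the $n$th layers is obtained by taking suspension spectra and homotopy $\GL_n(R)$-orbits of
\[
\GL_n(R)_+\wedge_{G_n}\Sigma \CB(\kk^n)\longrightarrow\Sigma \CB(R^n).
\]
For $n=1$ this is the identity of $S^0$, since $G_1=R^\times$. For $n\geq 2$ it is a homology isomorphism by Theorem \ref{THM:CB}, and hence a stable equivalence. By induction on $n$, the map \eqref{EQN:assembly} is an equivalence at each stage. Finally, $BT$ is a point for $\kk[t]$ and a circle for $\kk[t,t^{-1}]$.
\end{proof}

\section{Rings related to $\kk[t]$}\label{SEC:related}

We finish with two Euclidean domains which lie just outside of \eqref{EQN:rings}. In Section \ref{SEC:three}, we remove a third point from the projective line. In Section \ref{SEC:Z}, we consider the integers.

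\subsection{The line with three punctures}\label{SEC:three}

Let $\kk$ be a field, and let $R=\kk[t,t^{-1},(1-t)^{-1}]$. Forms, their classes under multiplication by units, and the map of Theorem \ref{THM:comparison} can be defined as before. The theorem itself does not extend.

\begin{prop}\label{PROP:three}
For this ring, the map $\bigoplus_{[V]}H_3(\bQ(V))\to H_3(\bQ(R^2))$ is not injective.
\end{prop}
\begin{proof}
Consider the four lines generated by $(1,0)$, $(0,1)$, $(1,1)$ and $(t,1)$. Any two of them form a frame. Given three of them, one generator is a combination of the other two with unit coefficients. After rescaling those two, we see that the three lines lie in a form $V$. They define a cycle in $\bQ(V)$. Its class is non-zero, since it corresponds to a triangle in the graph $\CB(V)$.

The four triples give four distinct classes $[V]$. Otherwise all four lines would lie in one form, and their cross-ratio would belong to $\kk$. However, the alternating sum of the four triples is the boundary in $\bQ(R^2)$ of the symbol containing all four lines.
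\end{proof}

This relation occurs in the top degree $2n-1=3$, so it does not conflict with the connectivity conjecture.

\begin{question}
Is the Steinberg monoid of $\F_q[t,t^{-1},(1-t)^{-1}]$ Koszul?
\end{question}

\subsection{The integers}\label{SEC:Z}

The decomposition \eqref{EQN:res-M} also exists for $R=\Z$, and it can be filtered by $|\phi(v)|$. The step that fails is \eqref{EQN:unique-lift}. An element of $M/v\Z$ usually has two lifts $w$ with $|\phi(w)|<|\phi(v)|$, and in general no choice of these lifts is additive. So a configuration of lines in $M/v\Z$ need not have a lift of smaller height with the same linear relations, and our induction does not apply.

\begin{question}[Rognes \cite{R}]
Is $\CB(\Z^n)$ a wedge of $(2n-3)$-spheres for all $n\geq 2$?
\end{question}

\end{document}
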